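\documentclass[a4paper,11pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\m}[1]{\mathsf{#1}}
\newcommand{\mk}[1]{\mathsf{#1}^{\sharp}}

\title{Exact Dependency Graph Decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dependency graph decomposition bounds the complexity of a rewrite system by the product of the complexities of two layers. We replace the product by an \emph{exact} formula, for all systems of calls whose sizes are described by one norm and by constraints of Presburger arithmetic. Mutual recursion, loops and nondeterministic, unbalanced splits are allowed. Each polynomial component acts on the complexity of its callees as a weighted $\ell_p$-norm over dyadic scales, where $p\in\{1,\frac{2}{2-\alpha},\frac{1}{1-\alpha},\infty\}$ and $\alpha$ is the exponent of the component. The Akra--Bazzi formula is the case $p=1$. Consequently, every terminating system of this kind has complexity $\Theta(n^a\log^b n)$, $2^{\Theta(\log^2 n)}$ or $2^{\Theta(n)}$, where $b$ need not be an integer, and all bounds with rational exponents are decidable. With two size parameters, termination is already undecidable.
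\end{abstract}

\section{Introduction}

The \emph{runtime complexity} of a term rewrite system relates the length of derivations to the size of the initial call. Tools estimate it by splitting a problem into smaller ones and combining their bounds. Avanzini and Moser~\cite{AM} formalised this process in their combination framework. Their \emph{dependency graph decomposition} derives the bound $O(f\cdot g)$ from a bound $O(f)$ for an upper layer of calls and a bound $O(g)$ for the layer below. This allows proofs of high degree to be assembled from proofs of low degree. The product, however, charges every call to the lower layer as much as the most expensive one. For merge sort it yields $n^2$. One would like to know the correct way to combine two layers, and when the product is correct.

Several lines of work give partial answers. The theorem of Akra and Bazzi~\cite{AB} and its refinements~\cite{Leighton,Offner} solve a single recurrence with fixed splitting ratios. Particular recurrences that maximise over the split are solved in~\cite{LR,HT}. Rothblum and Whittle~\cite{RW} determine the growth of branching decision chains with finitely many actions, which corresponds to integer powers of the logarithm. In program analysis, Winkler and Moser~\cite{WM} add a processor based on the master theorem to the combination framework. Chatterjee, Fu and Goharshady~\cite{CFG} synthesise bounds such as $n\log n$ and $n^{1.6}$ from templates. These two methods do not guarantee the best bound. Exact polynomial degrees are computable for size-change systems~\cite{CDZ}, vector addition systems~\cite{Zuleger} and bounded loop programs~\cite{BH}. Those models have several variables but no branching recursion, and are incomparable with ours.

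We study \emph{size schemes}. A scheme assigns one number to each call, and relates it to the numbers of its sub-calls by an arbitrary finitely branching Presburger constraint. Our contributions are as follows.

\begin{enumerate}
\item We prove an \emph{exact decomposition theorem} (Theorem~\ref{t:main}). A component of polynomial complexity has an exponent $\alpha$. Apart from two special cases caused by loops, a call from it to a lower layer of complexity $G$ contributes
\[
\Bigl(\sum_{0\le k\le\log n}\bigl(2^{k\alpha}\,G(n/2^k)\bigr)^p\Bigr)^{1/p},
\qquad p\in\Bigl\{1,\ \frac2{2-\alpha},\ \frac1{1-\alpha},\ \infty\Bigr\}.
\]
The index $p$ is read off a polytope, and the two loop cases have formulas of the same shape. The result gives matching upper and lower bounds for \emph{every} monotone $G$. In particular, it determines when the product is tight (Corollary~\ref{c:product}).

\item We \emph{classify} the complexities of all terminating schemes (Theorem~\ref{t:class}). They are $\Theta(n^a\log^b n)$, $2^{\Theta(\log^2n)}$ or $2^{\Theta(n)}$. Linear constraints and unit costs already produce rates such as $\sqrt n\,\log^{3/4}n$. The real number $a$ is computable, and every bound with rational exponents is decidable.

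\item We obtain a \emph{processor} for the combination framework that is sound, and optimal among all processors that use only the scheme (Theorem~\ref{t:proc}). Its restriction to one number per call cannot be lifted without losing decidability (Theorem~\ref{t:two}).
\end{enumerate}

Exactness always refers to the scheme. A particular rewrite system may be faster than its scheme, and we do not address how to find a good norm.

Section~\ref{s:prel} fixes notation, and Section~\ref{s:schemes} connects size schemes with dependency pairs. Section~\ref{s:weights} defines the quantities in the formula, which is proved in Section~\ref{s:exact}. Section~\ref{s:proc} contains the classification and the processor, and Section~\ref{s:concl} concludes.

\section{Preliminaries}\label{s:prel}

We use the terminology of~\cite{AM}. A \emph{dependency pair} (DP) is a rule $l^\sharp\to\m{com}(r_1^\sharp,\dots,r_k^\sharp)$. A \emph{DP problem} $\PP$ has strict rules, weak rules, a strategy component and marked starting terms. Here all strict rules are DPs, and the starting terms need not be basic. In a \emph{derivation tree}, a DP step gives a node one child for each call, and any other step gives it one child. The \emph{derivation height} of a term is the supremum of the numbers of strict steps in its derivation trees~\cite{AM}. A term is \emph{reachable} if it occurs in a derivation tree of a starting term.

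A \emph{norm} maps each reachable marked term $t$ to a number $\|t\|\in\N$. The judgement $\vdash\PP:F$ says that the maximal derivation height of starting terms of norm at most $n$ is finite and in $O(F(n))$. If the norm of a starting term is at most its size, this implies the judgement of~\cite{AM}.

Logarithms have base $2$. A \emph{bounding function} is a monotone map $G:\N\to\R_{\ge0}$ that is eventually at least $1$. We put $G(x)=G(\lfloor x\rfloor)$ for real $x$. We write $F\preceq G$ if, for some $C$, we have $F(n)\le C\,G(Cn)$ for all large $n$. We write $F\asymp G$ if $F\preceq G\preceq F$. Call $G$ \emph{moderate} if $G(2n)=O(G(n))$. For moderate $G$, the relations $\preceq$ and $\asymp$ mean $O$ and $\Theta$.

For $\alpha\ge0$ and $1\le p\le\infty$ define
\[
B_{\alpha,p}G(n)=\bigl\|\,\bigl(2^{k\alpha}G(n/2^k)\bigr)_{0\le k\le\log n}\,\bigr\|_p,
\qquad G^+(n)=n\,G(n).
\]
Both operations respect $\preceq$ and preserve moderate functions. Taking $k=\lfloor\log(n/z)\rfloor$ shows
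\begin{equation}\label{e:sup}
G(z)\le 2^\alpha(z/n)^\alpha B_{\alpha,\infty}G(n)\qquad(1\le z\le n).
\end{equation}

Presburger arithmetic is decidable, and so is the first-order theory of the real field~\cite{Tarski}. Every Presburger definable subset of $\N^k$ is effectively a finite union of \emph{linear sets} $\beta+\N\pi^1+\dots+\N\pi^m$~\cite{GS}. We also use the following observation.

\begin{lemma}\label{l:vertex}
Let $\varphi$ be affine and $\psi\ge0$ concave on a polytope. If $\varphi\le0$ at every vertex where $\psi=0$, then $\varphi\le C\psi$ on the polytope for some $C$.
\end{lemma}
\begin{proof}
Choose $C\ge0$ that works at the vertices. The function $C\psi-\varphi$ is concave.
\end{proof}

\section{Size Schemes}\label{s:schemes}

\begin{definition}[Size Scheme, Call Tree]\mbox{}
\begin{enumerate}
\item A \emph{size scheme} has finitely many symbols. Some are \emph{external}, and each of these has a bounding function $G_g\ge1$. Every other symbol $f$ has a finite, nonempty set of \emph{clauses}
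\[
\rho\colon\ f\to g_1,\dots,g_k\quad[R].
\]
Here $R\subseteq\N^{1+k}$ is nonempty and Presburger definable, and contains finitely many tuples $(x,y_1,\dots,y_k)$ for each $x$. The scheme is \emph{closed} if it has no external symbols.
\item A node labelled $(f,n)$ may be \emph{expanded} by $\rho$ into children $(g_1,y_1),\dots,(g_k,y_k)$ if $(x,y_1,\dots,y_k)\in R$ for some $x\le n$. A \emph{call tree} is a finite tree built by expansions. Its \emph{cost} is the number of expansions, plus $G_g(y)$ for each external leaf $(g,y)$.
\item The \emph{complexity} $T_f(n)$ is the supremum of the costs of call trees with root $(f,n)$.
\end{enumerate}
\end{definition}

The condition $x\le n$ expresses that labels are upper bounds on norms. It makes $T_f$ monotone. By splitting clauses, we assume that each $R$ is a linear set $\beta+\sum_j\N\pi^j$ with nonzero periods. Coordinates are numbered from $0$, and finite branching gives $\pi^j_0>0$.

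\begin{definition}[Cover]
A scheme \emph{covers} a DP problem with a norm if its symbols include the marked symbols and, for each reachable marked term $t$, the following hold.
\begin{enumerate}
\item Steps by rules other than DPs do not increase the norm of $t$.
\item Suppose that the root $f$ of $t$ is not external, and that a DP step on $t$ produces the marked calls $t_1,\dots,t_k$. Then $(f,\|t\|)$ can be expanded into children $(g_i,y_i)$, where $g_i$ is the root of $t_i$ and $y_i\ge\|t_i\|$.
\end{enumerate}
\end{definition}

\begin{example}\label{x:msort}
Merge sort, with comparisons replaced by nondeterministic choice, has the DPs
\begin{align*}
\mk{sort}(x:y:zs)&\to\m{com}\bigl(\mk{sort}(t_1),\mk{sort}(t_2),\mk{merge}(\m{sort}(t_1),\m{sort}(t_2)),\mk{odd}(zs),\mk{even}(zs)\bigr),\\
\mk{odd}(x:xs)&\to\mk{even}(xs),\qquad \mk{merge}(x:xs,y:ys)\to\mk{merge}(xs,y:ys),\\
\mk{even}(x:xs)&\to\mk{odd}(xs),\qquad\ \mk{merge}(x:xs,y:ys)\to\mk{merge}(x:xs,ys),
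\end{align*}
where $t_1=x:\m{odd}(zs)$ and $t_2=y:\m{even}(zs)$. The usual defining rules are weak, and we start from $\mk{sort}$ on lists of constants. Let the norm of a call be the total length of the lists to which its arguments evaluate. The first DP is covered by the tuples $(x,\lceil x/2\rceil,\lfloor x/2\rfloor,x,x-2,x-2)$ with $x\ge2$, and the others by $(x,x-1)$ with $x\ge1$.
\end{example}

\begin{lemma}\label{l:cover}\mbox{}
\begin{enumerate}
\item Let a scheme cover $\PP$, and suppose that each reachable term $t$ with external root $g$ has derivation height at most $G_g(\|t\|)$. Then each reachable marked term $t$ with root $f$ has derivation height at most $T_f(\|t\|)$.
\item For each symbol $f$, a closed scheme covers a finite DP problem whose complexity is $T_f$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first claim follows by induction on derivation trees, since $T_f$ is monotone.

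For the second, take the rules of unary addition as weak rules. For each clause $\rho$ and each of its periods $\pi^j$, add the weak rules
\[
\m{num}(\m s^{\beta_0}(z))\to\m c_\rho(z,0,\dots,0),\qquad
\m c_\rho(\m s^{\pi^j_0}(z),\dots,\mu_j,\dots)\to\m c_\rho(z,\dots,\m s(\mu_j),\dots).
\]
If $\rho$ has the form $h\to g_1,\dots,g_k$, add the strict DP
\[
h^\sharp(\m c_\rho(z,\mu_1,\dots,\mu_m))\to\m{com}\bigl(g_1^\sharp(\m{num}(e_1)),\dots,g_k^\sharp(\m{num}(e_k))\bigr),
\]
where $e_i$ is a term for $\beta_i+\sum_j\pi^j_i\mu_j$. Use full rewriting from the terms $f^\sharp(\m{num}(\m s^n(0)))$. Give $\m{num}(z)$ the value $z$, and $\m c_\rho(z,\vec\mu)$ the value $z+\beta_0+\sum_j\pi^j_0\mu_j$. Let the norm of a call be the value of its argument. Weak steps preserve values, and DP steps are expansions. Conversely, every expansion is simulated with exactly one DP step.
\end{proof}

\section{Ratios and Weights}\label{s:weights}

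From now on, constants may depend on the scheme, including its functions $G_g$, but not on $n$ or on a call tree.

\subsection{Ratios}

A \emph{path} is a sequence of labels, each of which is a child of the previous one in some expansion. The scheme \emph{terminates} if no nonempty path leads from a label $(f,n)$ to a label $(f,n')$ with $n'\ge n$. Such a path could be repeated, giving $T_f(n)=\infty$.

An expansion available at $(h,m')$ is also available at $(h,m)$ for $m\ge m'$. Hence a subpath from $(h,m)$ to $(h,m')$ with $m'<m$ can be cut out, without lowering the final number. A shortest counterexample to termination therefore has at most as many steps as there are symbols. Thus termination is a Presburger sentence, and is decidable. We fix a terminating scheme.

For a clause $\rho$, let $K_\rho\subseteq\R^k_{\ge0}$ be the convex hull of $0$ and the points $(\pi^j_1,\dots,\pi^j_k)/\pi^j_0$. Every expansion of $(f,n)$ by $\rho$ satisfies $y_i\le\xi_in+O(1)$ for all $i$ and some $\xi\in K_\rho$. Conversely, let $\xi\in K_\rho$ give the $j$-th of these points the coefficient $\theta_j$, and let $n\ge\beta_0$. Using $\pi^j$ exactly $\lfloor\theta_j(n-\beta_0)/\pi^j_0\rfloor$ times gives an expansion with $y_i\ge\xi_in-O(1)$ for all $i$.

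The \emph{ratio} of the call $(\rho,i)$ is the maximum of $\xi_i$ on $K_\rho$. A call of positive ratio is an \emph{edge} from $f$ to $g_i$. By termination, the product of the ratios on a cycle of edges is at most $1$. An edge is \emph{tight} if it lies on a cycle with product $1$.

Multiply all non-tight ratios by a rational number greater than $1$, small enough that all simple cycles still have product at most $1$. Let $w_f\ge1$ be the largest modified product along a walk from $f$, allowing the empty walk. An edge $f\to g$ of ratio $r$ then satisfies $rw_g\le w_f$, with equality exactly when it is tight. \emph{We rescale $K_\rho$ by multiplying coordinate $i$ by $w_{g_i}/w_f$.} Now $K_\rho\subseteq[0,1]^k$, and the tight edges are those of ratio $1$.

\begin{lemma}\label{l:size}
There are constants $c,\delta>0$ and a \emph{size} $\sigma(f,n)\in[w_fn,\,w_fn+c]$ for each label such that:
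\begin{enumerate}
\item[(A)] If $v$ is expanded by $\rho$ into $v_1,\dots,v_k$, then there is $\xi\in K_\rho$ with $\sigma(v_i)\le\xi_i\sigma(v)+c$ and $\sigma(v_i)\le\sigma(v)-\delta$ for all $i$.
\item[(B)] If $\sigma(v)\ge c$, then for each clause $\rho$ of its symbol and each $\xi\in K_\rho$, the node $v$ has an expansion with $\sigma(v_i)\ge\xi_i\sigma(v)-c$ for all $i$.
\end{enumerate}
In particular, all $T_f(n)$ are finite.
\end{lemma}
\begin{proof}
Let $1/\delta$ be the number of symbols. One step increases the weighted number $w_fn$ by at most a constant. Cutting out repetitions shows that a whole path increases it by at most a constant $C$. A path of $L$ steps from $(f,n)$ to $(g,y)$ visits some symbol more than $\delta L$ times, with strictly decreasing numbers. Hence
\[
w_gy+\delta L\le w_fn+2C+1.
\]
Let $\sigma(f,n)$ be the supremum of the left-hand side over all paths from $(f,n)$. Then every step lowers $\sigma$ by at least $\delta$. The other inequalities follow from the two properties of $K_\rho$ above. Call trees with a given root have bounded depth, and each node has finitely many expansions.
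\end{proof}

We refer to the expansion in (B) as \emph{expanding by $\xi$}.

\subsection{Weights}

A \emph{component} $S$ is a strongly connected component of the graph of edges on the non-external symbols. An edge of one of its clauses is \emph{inner} if it ends in $S$, and an \emph{exit} otherwise. Tight edges are inner.

\begin{definition}[Carried Edge, Tame Component, Weight]\mbox{}
\begin{enumerate}
\item An edge $(\rho,j)$ is \emph{carried} if some $\xi\in K_\rho$ has $\xi_j>0$ and $\xi_i=1$ for some $i\ne j$. A component is \emph{tame} if none of its inner edges is carried.
\item For $\alpha>0$, an \emph{$\alpha$-weight} of $S$ is a vector $u\in\R_{>0}^S$ such that
\[
\Delta_\rho(\xi):=u_f-\sum_{(\rho,i)\text{ inner}}u_{g_i}\,\xi_i^\alpha\ \ge\ 0
\]
for each clause $\rho\colon f\to g_1,\dots,g_k$ with $f\in S$ and each $\xi\in K_\rho$.
\end{enumerate}
\end{definition}

A carried edge is a large call that a loop can make in every round. Weights play the role of the characteristic equation in~\cite{AB}; similar potentials are used for recurrences with maxima in~\cite{RW,Eppstein}. For $\alpha\ge1$ the function $\Delta_\rho$ is concave, so it suffices to test the vertices.

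\begin{lemma}\label{l:weight}
Let $S$ be tame.
\begin{enumerate}
\item Every $\alpha$-weight satisfies $u_f=u_g$ on each tight edge $f\to g$.
\item Let $u$ be an $\alpha$-weight with $\alpha<1$. If $\Delta_\rho(\xi)=0$, then $\xi_i>0$ for all inner edges $(\rho,i)$. A clause with a tight edge has no other inner edge.
\item If some clause has two inner edges, then there is a least $\alpha>0$ that admits a weight.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) A tight edge gives $u_f\ge u_g$, and it lies on a cycle of tight edges.

(2) Suppose $\xi_i=0$, and take $\xi'\in K_\rho$ with $\xi'_i>0$. In passing to $(1-t)\xi+t\xi'$, the $i$-th summand gains $\Omega(t^\alpha)$ and the others lose $O(t)$. Thus $\Delta_\rho$ becomes negative for small $t$, which is impossible. At a point with a coordinate equal to $1$, the other inner coordinates vanish by tameness, so $\Delta_\rho=0$ by (1). This gives the second assertion.

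(3) At a vertex, either one inner coordinate is $1$ and the others vanish, or all are below $1$. So $u=(1,\dots,1)$ is a weight for large $\alpha$. Choose $0<r<1$ and, for each clause, a point whose edge coordinates are all at least $r$. Every $\alpha$-weight then satisfies
\[
\min u\ge r^{\alpha|S|}\max u\qquad\text{and}\qquad\max u\ge2r^\alpha\min u .
\]
Hence the admissible $\alpha$ are bounded away from $0$. As $\alpha$ tends to their infimum, weights normalised by $\max u=1$ have a positive limit point, which is again a weight.
\end{proof}

The \emph{exponent} $\alpha_S$ of a tame component is this least $\alpha$, or $0$ if no clause has two inner edges.

To choose a weight we need the following terms. For $\alpha\ge1$, an \emph{option} is a clause together with one vertex of its polytope. For $0<\alpha<1$, it is a clause together with its whole polytope. An option is \emph{neutral} if $\Delta_\rho$ vanishes at one of its points, and \emph{idle} if one of its points has a coordinate equal to $1$. When $\alpha_S>0$, \emph{we fix an $\alpha_S$-weight with the fewest neutral options}. These options correspond to the critical graph of nonlinear Perron--Frobenius theory~\cite{AG}.

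\begin{definition}[Operator of an Exit]\label{d:op}
Let $S$ be tame with exponent $\alpha$, and let $e=(\rho,j)$ be an exit. The operator $E_e$ is given by the first case that applies.
\begin{enumerate}
\item If $e$ is carried, then $E_eG=B_{\alpha,\infty}(G^+)$.
\item If $\alpha<1$ and $\rho$ has a tight edge, then $E_e=B_{1,\infty}$.
\item If $\alpha=0$, then $E_e=B_{0,1}$ when $\rho$ has an inner edge, and $E_e=B_{0,\infty}$ otherwise.
\end{enumerate}
In the remaining cases let $Z=\{\xi\in K_\rho\mid\Delta_\rho(\xi)=0\}$.
\begin{enumerate}\setcounter{enumi}{3}
\item If $\xi_j>0$ for some $\xi\in Z$, then $E_e=B_{\alpha,1}$.
\item If $\alpha\ge1$ or $Z=\varnothing$, then $E_e=B_{\alpha,\infty}$.
\item Otherwise choose $\xi^*\in Z$, and let
\[
\ell(\xi)=\sum_{(\rho,i)\text{ inner}}\alpha\,u_{g_i}(\xi^*_i)^{\alpha-1}(\xi^*_i-\xi_i)
\]
be the linearisation of $\Delta_\rho$ at $\xi^*$. Put $\kappa=2$ if some $\xi\in K_\rho$ has $\ell(\xi)=0$ and $\xi_j>0$, and $\kappa=1$ otherwise. Then $E_e=B_{\alpha,p}$ with $p=\kappa/(\kappa-\alpha)$.
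\end{enumerate}
\end{definition}

In the last case the exit competes with the recursion. The next lemma shows that a call of relative size $t$ has a price of order $t^\kappa$.

\begin{lemma}\label{l:price}
In case 6 we have $\xi_j^\kappa=O(\Delta_\rho(\xi))$ on $K_\rho$. Moreover, there is $\xi'\in K_\rho$ with $\xi'_j>0$ and $\Delta_\rho((1-t)\xi^*+t\xi')=O(t^\kappa)$ for $0\le t\le1/2$.
\end{lemma}
\begin{proof}
The inner coordinates of $\xi^*$ are positive by Lemma~\ref{l:weight}. Since $\xi^*$ minimises $\Delta_\rho$, we have $\ell\ge0$ on $K_\rho$. The second derivative of $x^\alpha$ is at most $-\alpha(1-\alpha)$ on $(0,1]$. With $\psi(\xi)=\sum_{\text{inner}}|\xi_i-\xi_i^*|$, this gives
\[
\Delta_\rho(\xi)\ge\ell(\xi)+\Omega(\psi(\xi)^2).
\]
If $\kappa=1$, Lemma~\ref{l:vertex} gives $\xi_j=O(\ell(\xi))$. If $\kappa=2$, cut $K_\rho$ into polytopes on which $\psi$ is affine. A point with $\psi=0$ lies in $Z$, so it has $\xi_j=0$. Lemma~\ref{l:vertex} now gives $\xi_j=O(\psi(\xi))$.

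For the second claim choose $\xi'$ with $\xi'_j>0$, and with $\ell(\xi')=0$ if $\kappa=2$. The value in question is $t\ell(\xi')+O(t^2)$.
\end{proof}

\section{Exact Decomposition}\label{s:exact}

Fix a tame component $S$ with exponent $\alpha$, and let $f\in S$. Let $N_S(n)$ be $n^\alpha$, plus $\log(n+1)$ if $S$ has an inner edge, plus $n$ if $S$ has a tight edge. Writing $g_e$ for the target of $e$, put
\[
\Phi_S=N_S+\sum_{e\text{ exit of }S}E_e\,T_{g_e}.
\]
We prove $T_f\asymp\Phi_S$.

\subsection{The Upper Bound}

Choose a small constant $\eta>0$, and then a large constant $m_0\ge\max\{1,2c,c/\eta\}$. Consider a call tree whose root has symbol $f$ and size in $[m_0,n]$. Its \emph{core} consists of the nodes of size at least $m_0$ that are reached from the root along inner edges. Since sizes decrease, the core is a subtree. For an expanded core node $v$, let $\Delta(v)=\Delta_\rho(\xi)$ with $\rho,\xi$ as in (A). For an unexpanded one, let $\Delta(v)=0$.

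A core node $v$ is \emph{slow} if its largest inner child has size $\sigma(v)-d(v)$ with $d(v)<\eta\sigma(v)$. Other core nodes are \emph{fast}. If $v_i$ is this child of a slow node, then
\[
\xi_i\ge1-\frac{d(v)+c}{\sigma(v)}\ge1-2\eta .
\]
For small $\eta$ the edge $(\rho,i)$ is therefore tight. For any other edge $(\rho,j)$ that is not carried, Lemma~\ref{l:vertex} gives $\xi_j=O(1-\xi_i)$. Since $d(v)\ge\delta$, we obtain
\begin{equation}\label{e:side}
\sigma(v_j)\le C_1\,d(v),
\end{equation}
where $C_1$ is independent of $\eta$ and $m_0$.

For $m\ge m_0$, let $X_m$ be the tree of core nodes of size at least $m$, and $L(m)$ its number of leaves. If $\alpha>0$, the \emph{mass} of a node $v$ with symbol $g$ is $u_g\sigma(v)^\alpha$. For $v\in X_m$, the \emph{loss} $\lambda_m(v)$ is its mass minus the masses of its children in $X_m$.

\begin{lemma}\label{l:mass}
Let $\alpha>0$ and $\epsilon=\min\{\alpha,1\}$. The following hold uniformly for $m\ge m_0$.
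\begin{enumerate}
\item Every $v\in X_m$ has $\lambda_m(v)\ge\Delta(v)\sigma(v)^\alpha-O(\sigma(v)^{\alpha-\epsilon})$.
\item A slow $v\in X_m$ has $\lambda_m(v)=\Omega(d(v)\sigma(v)^{\alpha-1})$, unless $\alpha=1$ and $v$ has several children in $X_m$.
\item The positive losses in $X_m$ sum to $O(n^\alpha)$. Both $L(m)$ and the number of fast nodes in $X_m$ are $O((n/m)^\alpha)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\sigma=\sigma(v)$ and $d=d(v)$. Claim (1) follows from (A) and the estimate $(\xi_i\sigma+c)^\alpha\le\xi_i^\alpha\sigma^\alpha+O(\sigma^{\alpha-\epsilon})$.

For (2), the node and its largest inner child have the same weight. Their masses thus differ by $\Omega(d\sigma^{\alpha-1})$. If $\alpha<1$, there are no other inner children by Lemma~\ref{l:weight}. If $\alpha=1$, none of the others lies in $X_m$, by assumption. If $\alpha>1$, their mass is $O(d^\alpha)=O(\eta^{\alpha-1}d\sigma^{\alpha-1})$ by~\eqref{e:side}, which is negligible for small $\eta$.

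For (3), note that a branch contains $O(1)$ fast nodes with size in $[m,2m)$. So the core contains $O(L(m))$ such nodes. Also, at most $L(m)$ nodes have several children in $X_m$. Let $M=\sup_{m\ge m_0}L(m)m^\alpha$, which is finite. By (1) and (2), the negative losses in $X_m$ have total absolute value
\[
O\Bigl(\sum_{t\ge0}L(2^tm)(2^tm)^{\alpha-\epsilon}\Bigr)=O(Mm_0^{-\epsilon}),
\]
with a constant independent of $m_0$. The sum of all losses telescopes, and is at most the mass of the root. Hence the positive losses sum to $O(n^\alpha+Mm_0^{-\epsilon})$. Each leaf has loss $\Omega(m^\alpha)$, so $M=O(n^\alpha+Mm_0^{-\epsilon})$. For large $m_0$ this forces $M=O(n^\alpha)$. The bound on fast nodes follows by a geometric sum.
\end{proof}

We record some consequences, taking $m=m_0$. For $\alpha>0$, part (3) gives $\sum_{\text{fast}}\sigma^{\alpha-\epsilon}=O(n^\alpha)$, and therefore
\begin{equation}\label{e:budget}
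\sum_{v\text{ fast}}\Delta(v)\sigma(v)^\alpha=O(n^\alpha),\qquad
\sum_{v\text{ slow}}d(v)\sigma(v)^{\alpha-1}=O(n^\alpha)\quad\text{if }\alpha\ne1 .
\end{equation}
If $\alpha=1$, each slow node has several core children or has loss $\Omega(1)$. So the core has $O(n)$ nodes, and the first sum in~\eqref{e:budget} may be extended over the whole core.

If $\alpha=0$, the core is a single branch, with $O(1)$ fast nodes in each range $[m,2m)$. For all $0\le\alpha<1$ we thus have
\begin{equation}\label{e:linear}
\sum_{v\text{ fast}}\sigma(v)+\sum_{v\text{ slow}}d(v)=O(n).
\end{equation}
Here the second sum telescopes if $\alpha=0$, and is at most $n^{1-\alpha}\sum d\sigma^{\alpha-1}$ otherwise. Slow nodes require a tight edge, so in every case the core has $O(N_S(n))$ nodes.

\begin{lemma}\label{l:upper}
$T_f\preceq\Phi_S$.
\end{lemma}
\begin{proof}
A node of size below $m_0$ has bounded complexity. This includes every child along a call of ratio $0$. The core and its children of such sizes thus cost $O(N_S(n))$. All other children of core nodes lie along exits.

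Fix an exit $e=(\rho,j)$ and put $G=T_{g_e}$. Let $V$ be the set of core nodes expanded by $\rho$ whose $j$-th child has size $z(v)\ge m_0$. A size is at least the number in the label, so it suffices to prove
\[
\sum_{v\in V}G(z(v))=O(E_eG(n)).
\]
Note that $z\le\sigma$, and that $z\le2\xi_j\sigma$ since $m_0\ge2c$. We follow the cases of Definition~\ref{d:op}.

\emph{Case 1.} If $\alpha\le1$, then $|V|=O(n)$, and the sum is $O(G^+(n))$. If $\alpha>1$, then~\eqref{e:sup} for $G^+$ gives $G(\sigma)=O(\sigma^{\alpha-1}n^{-\alpha}E_eG(n))$. The sum of $\sigma^{\alpha-1}$ over the core is $O(n^\alpha)$, as shown above.

\emph{Case 2.} By~\eqref{e:side} and~\eqref{e:linear} we have $\sum_Vz=O(n)$. Apply~\eqref{e:sup} with exponent $1$.

\emph{Case 3.} The nodes of $V$ are fast, so $O(1)$ of them lie in each dyadic range of sizes. If $\rho$ has no inner edge, it ends the branch, and $|V|\le1$.

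\emph{Case 4.} It suffices to show that $O((n/m)^\alpha)$ nodes have $z\ge m$, for $m\ge m_0$. These nodes lie in $X_m$. Lemma~\ref{l:mass}(3) accounts for the fast ones and for those with several children in $X_m$. Each remaining node has $d\ge m/C_1$, and hence loss $\Omega(m^\alpha)$. So there are $O((n/m)^\alpha)$ of these as well.

\emph{Case 5.} We have $\xi_j^\alpha=O(\Delta_\rho(\xi))$ on $K_\rho$, by Lemma~\ref{l:vertex} if $\alpha\ge1$, and by compactness if $Z=\varnothing$. Hence $z^\alpha=O(\Delta\sigma^\alpha)$. If $\alpha<1$, all nodes of $V$ are fast. If $\alpha=1$, the first bound in~\eqref{e:budget} covers the whole core. If $\alpha>1$, slow nodes have $z^\alpha=O(d\sigma^{\alpha-1})$ by~\eqref{e:side}. In each case $\sum_Vz^\alpha=O(n^\alpha)$, and~\eqref{e:sup} applies.

\emph{Case 6.} All nodes of $V$ are fast. Let $\nu_k$ count those with $n/2^{k+1}<z\le n/2^k$. By Lemma~\ref{l:mass}(3), at least half of them have size $O(n\nu_k^{-1/\alpha})$. By Lemma~\ref{l:price}, each has $\Delta\sigma^\alpha=\Omega(z^\kappa\sigma^{\alpha-\kappa})$. Since $\alpha<\kappa$, they contribute
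\[
\Omega\Bigl(\nu_k\,(n2^{-k})^\kappa\,(n\nu_k^{-1/\alpha})^{\alpha-\kappa}\Bigr)
=\Omega\bigl(n^\alpha(\nu_k2^{-k\alpha})^{\kappa/\alpha}\bigr)
\]
to the first sum in~\eqref{e:budget}. Thus the sequence $(\nu_k2^{-k\alpha})_k$ has bounded $\ell_{\kappa/\alpha}$-norm. As $\alpha/\kappa+1/p=1$, H\"older's inequality gives $\sum_k\nu_kG(n/2^k)=O(B_{\alpha,p}G(n))$.
\end{proof}

\subsection{The Lower Bound}

By (B), a sufficiently large node of a component can reach any symbol of that component, and make a call along any of its edges, losing only a constant factor in size. We use this without further mention. The first lemma treats loops, and does not need tameness.

\begin{lemma}\label{l:loop}
Let $(\rho,i)$ be tight, and let $v$ be a node of its component of large size $s$. Then $v$ has a call tree with $\Omega(s)$ expansions. For any other edge $(\rho,j)$ and all sufficiently large $m\le s$, it has a call tree with $\Omega(s/m)$ leaves of size $\Omega(m)$ along $(\rho,j)$. For any carried edge of $\rho$, it has one with $\Omega(s)$ leaves of size $\Omega(s)$ along that edge.
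\end{lemma}
\begin{proof}
Follow a cycle of tight edges through $(\rho,i)$, always expanding by a point whose relevant coordinate is $1$. A round loses $O(1)$ in size, so $\Omega(s)$ rounds take place at size $\Omega(s)$. For a carried edge, use the point and the tight edge that witness this property.

For the remaining claim take $\xi,\xi'\in K_\rho$ with $\xi_i=1$ and $\xi'_j>0$. At $\rho$, expand by $(1-m/s)\xi+(m/s)\xi'$. A round now loses $O(m)$ and produces the required leaf.
\end{proof}

Suppose now that $\alpha>0$. Draw an \emph{arrow} $g\to g_i$ whenever a neutral option of $g$ has a point with $\Delta_\rho(\xi)=0$ and an inner coordinate $\xi_i>0$.

\begin{lemma}\label{l:neutral}\mbox{}
\begin{enumerate}
\item Every arrow lies on a cycle of arrows.
\item Some non-idle option is neutral, or else $\alpha=1$ and some clause has both a tight edge and another inner edge.
\end{enumerate}
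\end{lemma}
\begin{proof}
(1) Let $g\to h$ be an arrow, and suppose that the set $A$ of symbols reachable from $h$ by arrows does not contain $g$. Multiply $u$ on $A$ by a number slightly below $1$. Non-neutral options stay positive, by compactness. For neutral options of symbols in $A$, the function $\Delta_\rho$ is merely scaled; for $\alpha<1$ this uses Lemma~\ref{l:weight}(2). For symbols outside $A$ it does not decrease, and the option that gave the arrow becomes positive throughout. We obtain a weight with fewer neutral options, a contradiction.

(2) Suppose that both alternatives fail. We show that $u$ remains a weight when $\alpha$ is slightly decreased. If $\alpha>1$, the conditions at idle vertices do not depend on $\alpha$, and the others are strict. If $\alpha\le1$, a clause with a tight edge has no other inner edge, so its condition holds for every exponent. For all other clauses, $\Delta_\rho>0$ throughout the compact set $K_\rho$. This contradicts the minimality of $\alpha$.
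\end{proof}

We next build trees that preserve mass. Suppose that a non-idle option of a symbol $f^*$ is neutral at the point $\xi^*$. For every other symbol reachable from $f^*$ by arrows, choose a neutral option, and a zero of $\Delta_\rho$ in it, with an arrow that shortens the distance to $f^*$. This is possible by Lemma~\ref{l:neutral}(1).

Start from an $f^*$-node of size at least $Dn$, where $D$ is a large constant. Expand each node by its chosen point, and continue with the inner children whose coordinate is positive. If $\alpha<1$, we also allow an $f^*$-node to use a \emph{perturbed} point $(1-t)\xi^*+t\xi'$ with $\xi'$ in the same polytope and $t\le1/2$. The \emph{nominal size} of a node is $Dn$ times the product of the coordinates on its branch. The node has \emph{level} $h$ if its nominal size lies in $(Dn2^{-h-1},Dn2^{-h}]$.

The chosen point of an idle option has only one positive inner coordinate, and this leads closer to $f^*$. Hence there is a constant $r>0$ such that all factors on a branch are at least $r$, and among any $|S|$ consecutive factors one is at most $1-r$. It follows that a branch has $O(1)$ nodes of each level. By (B) and a geometric sum, the actual size of a node is at least its nominal size minus a constant. Put $W=\lceil(|S|+1)\log(1/r)\rceil$. For large $D$ we can expand all nodes up to level $\log n+W+2$. The implied constants below do not depend on $D$.

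\begin{lemma}\label{l:spread}
Suppose that on every branch the values $\Delta_\rho/u_{f^*}$ at perturbed points sum to at most $1/2$. Then for $0\le h\le\log n+2$ the tree contains $\Omega(2^{h\alpha})$ pairwise incomparable $f^*$-nodes with levels in $[h,h+W]$.
\end{lemma}
\begin{proof}
Compute masses from nominal sizes. An unperturbed expansion preserves mass, and a perturbed one multiplies it by $1-\Delta_\rho/u_{f^*}$. On every branch the product of these factors is at least $1/2$. The first nodes of level at least $h$ therefore have total mass $\Omega((Dn)^\alpha)$, so there are $\Omega(2^{h\alpha})$ of them. Each has nominal size at least $rDn2^{-h}$, and reaches $f^*$ in fewer than $|S|$ steps.
\end{proof}

\begin{lemma}\label{l:lower}
$\Phi_S\preceq T_f$.
\end{lemma}
\begin{proof}
It suffices to attain each summand of $\Phi_S(n)$, up to a constant factor, from a node of size $\Theta(Dn)$. For every $0\le k\le\log n$, such a node has a call tree with
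\begin{equation}\label{e:leaves}
\Omega(2^{k\alpha})\text{ leaves in $S$, each of size }\Omega(Dn/2^k).
\end{equation}
This is trivial for $\alpha=0$. Otherwise it follows from Lemma~\ref{l:spread} without perturbation, or from Lemma~\ref{l:loop}, according to the alternative in Lemma~\ref{l:neutral}(2).

Taking $k=\lfloor\log n\rfloor$ and expanding each leaf gives the summand $n^\alpha$. A tight edge gives $n$, by Lemma~\ref{l:loop}. A cycle of edges can be followed $\Omega(\log n)$ times. This accounts for $N_S$.

Fix an exit $e=(\rho,j)$ and put $G=T_{g_e}$. For large $D$, a child along $e$ of size $\Omega(Dn/2^k)$ has complexity at least $G(n/2^k)$.

\emph{Cases 1 and 5.} Start from~\eqref{e:leaves}. In case 5, let each leaf make one call along $e$. In case 1, let it make $\Omega(n/2^k)$ such calls by Lemma~\ref{l:loop}. Then maximise over $k$.

\emph{Case 2.} Apply Lemma~\ref{l:loop} with $m=Dn/2^k$, and maximise over $k$.

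\emph{Case 3.} One call gives $G(n)=B_{0,\infty}G(n)$. If $\rho$ has an inner edge, follow a cycle through it, using points whose edge coordinates are all positive. For some constant $0<q<1$ this gives $\sum_{t\,:\,nq^t\ge1}G(nq^t)=\Omega(B_{0,1}G(n))$.

\emph{Case 4.} Some option of $\rho$ is neutral at a point $\xi^*$ with $\xi_j^*>0$. For $\alpha\ge1$ this holds because a zero of the concave function $\Delta_\rho\ge0$ is a convex combination of vertices that are zeros. The option is not idle, since cases 1 and 2 do not apply. Use Lemma~\ref{l:spread} without perturbation. For each $h\le\log n$ it gives $\Omega(2^{h\alpha})$ calls of cost at least $G(n/2^h)$. A call is counted for at most $W+1$ values of $h$. The total is $\Omega(B_{\alpha,1}G(n))$.

\emph{Case 6.} We distribute the available loss over the levels so that H\"older's inequality becomes sharp. For $0\le k\le\log n$ put
\[
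\gamma_k=2^{k\alpha}G(n/2^k),\qquad\Gamma=\|\gamma\|_p,\qquad\varepsilon_k=(\gamma_k/\Gamma)^{p/\kappa}.
\]
Then $\sum_k\varepsilon_k^\kappa=1$. Since $1+p\alpha/\kappa=p$, we also have $\varepsilon_k^\alpha\gamma_k=\Gamma\varepsilon_k^\kappa$.

Discard all $k$ with $\varepsilon_k<2^{-k-2}$. They contribute at most $1/2$ to $\sum\varepsilon_k^\kappa$. Assign every other $k$ to the level $h\in[0,k+2]$ determined by
\begin{equation}\label{e:assign}
2^{h-k-2}\le\varepsilon_k<2^{h-k-1}.
\end{equation}
If some index is assigned to $h$, let $k_h$ be the least one and put $\tau_h=\varepsilon_{k_h}$. Otherwise put $\tau_h=0$. Every $k$ assigned to $h$ satisfies $\varepsilon_k\le2\cdot2^{k_h-k}\tau_h$. These indices thus contribute at most $8\tau_h^\kappa$, and so
\[
1/16\le\sum_h\tau_h^\kappa\le1 .
\]

Take $\xi^*$ and $\xi'$ from Lemma~\ref{l:price}; the clause $\rho$ is not idle. At an $f^*$-node of level $h'$, perturb with $t=\theta\max_{h'-W\le h\le h'}\tau_h$. On any branch the values $t^\kappa$ sum to $O(\theta^\kappa)$. By Lemma~\ref{l:price}, a small constant $\theta$ satisfies the hypothesis of Lemma~\ref{l:spread}.

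For each $h$ with $\tau_h>0$ we obtain $\Omega(2^{h\alpha})$ calls along $e$, of size at least $\Omega(\tau_hDn/2^h)-O(1)$. By~\eqref{e:assign}, their number is $\Omega(\tau_h^\alpha2^{k_h\alpha})$, and their size is $\Omega(Dn/2^{k_h})$ for large $D$. Again each call is counted at most $W+1$ times. The total cost is
\[
\Omega\Bigl(\sum_{h\,:\,\tau_h>0}\tau_h^\alpha\gamma_{k_h}\Bigr)
=\Omega\Bigl(\Gamma\sum_h\tau_h^\kappa\Bigr)=\Omega(B_{\alpha,p}G(n)).\qedhere
\]
\end{proof}

\subsection{The Decomposition Theorem}

\begin{theorem}[Exact Decomposition]\label{t:main}
Let $S$ be a tame component of a terminating size scheme. For every $f\in S$,
\[
T_f\ \asymp\ N_S+\sum_{e\text{ exit of }S}E_e\,T_{g_e}.
\]
\end{theorem}
\begin{proof}
Combine Lemmas~\ref{l:upper} and~\ref{l:lower}.
\end{proof}

\begin{example}[Example~\ref{x:msort} continued]
The components $\{\mk{merge}\}$ and $\{\mk{odd},\mk{even}\}$ have tight edges, exponent $0$ and no exits, so they are linear. The component $\{\mk{sort}\}$ has exponent $1$, and its exits fall under case 4. Its complexity is $\Theta(n\log n)$.
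\end{example}

\begin{example}\label{x:table}
Consider one clause $f\to f,f,g$ with tuples $(x,y_1,y_2,z)$, where $g$ has complexity $G$. The theorem gives the following.
\[
\begin{array}{l|c|c}
\text{constraint}&\text{case}&T_f\asymp\\\hline
y_1+y_2<x,\quad z=x&1&G^+\\
x\ge2,\quad y_1=\lceil x/2\rceil,\quad y_2=\lfloor x/2\rfloor,\quad z=x&4&B_{1,1}G\\
y_1+y_2<x,\quad z=\min\{y_1,y_2\}&4&B_{1,1}G\\
y_1+y_2+z<x&5&B_{1,\infty}G\\
y_1=y_2,\quad 4y_1+z<x&6,\ \kappa=1&B_{1/2,\,2}G\\
2y_1+2y_2<x,\quad z+y_2\le y_1&6,\ \kappa=2&B_{1/2,\,4/3}G
\end{array}
\]
The first three rows are the familiar recurrences of quicksort, merge sort and the smaller-half principle. Now give $g$ the clause $g\to g,g$ with $4y_1<x$ and $4y_2<x$, so that $G=\Theta(\sqrt n)$. The last two rows become closed schemes of complexity $\Theta(\sqrt n\,\log^{1/2}n)$ and $\Theta(\sqrt n\,\log^{3/4}n)$.
\end{example}

Setting all callee complexities to $1$ shows that $N_S$ is the complexity of the upper layer alone. We can therefore say exactly when the product of~\cite{AM} loses nothing.

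\begin{corollary}\label{c:product}
Let a terminating scheme consist of a tame component $S$ and one external symbol, reached by at least one exit. Then $T_f\asymp N_S\cdot G$ for every choice $G$ of its bounding function if and only if $S$ has no inner edge, or $\alpha_S\le1$ and some exit is carried.
\end{corollary}
\begin{proof}
In these two cases both sides are equivalent to $G$ and to $G^+$, respectively. Otherwise take $G=(n+1)^{\alpha_S+2}$. If no exit is carried, then $T_f\asymp G$, while $N_S$ is unbounded. If one is carried, then $T_f\asymp G^+$, while $N_S\asymp n^{\alpha_S}$ with $\alpha_S>1$.
\end{proof}

\section{A Complete Processor}\label{s:proc}

It remains to treat components that are not tame. None of them is polynomial.

\begin{lemma}\label{l:wild}
Let $S$ be a component that is not tame, let $f\in S$, and put $H=1+\sum_eT_{g_e}$, summing over its exits. Let $\chi(n)=n$ if a point in the polytope of some clause of $S$ has two coordinates equal to $1$, and $\chi(n)=\log^2n$ otherwise. Then $H\preceq T_f$ and
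\[
2^{\Omega(\chi(n))}\le T_f(n)\le2^{O(\chi(n))}H(O(n)).
\]
\end{lemma}
\begin{proof}
A single call along an exit shows $H\preceq T_f$. For the upper bound it suffices to count core nodes, and branches have length $O(n)$ by (A).

Suppose that two coordinates can equal $1$. Both children can return to the symbol of this clause along tight edges, losing $O(1)$ in size. This gives a binary tree of depth $\Omega(n)$, while the core has $2^{O(n)}$ nodes.

Otherwise, by Lemma~\ref{l:loop}, a node of size $s$ produces $\Omega(s)$ leaves in $S$ of size $\Omega(s)$. Repeating this $\Omega(\log n)$ times, while sizes exceed $\sqrt n$, gives the lower bound. By compactness we can choose $\eta$ and $m_0$ so that each core node has at most one child that keeps more than a fraction $1-\eta$ of its size. Only $O(\log n)$ steps on a branch of the core go to other children. A core node is determined by its depth, the positions of these steps, and the children chosen there. So there are $n^{O(\log n)}$ core nodes.
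\end{proof}

\begin{theorem}[Classification]\label{t:class}
Termination of size schemes is decidable. For a symbol $f$ of a closed terminating scheme, exactly one of
\[
T_f=\Theta(n^a\log^bn)\ \text{ with }a,b\ge0,\qquad T_f=2^{\Theta(\log^2n)},\qquad T_f=2^{\Theta(n)}
\]
holds, and one can compute which. In the first case $a$ is computable to any precision. For rational $q,q'$, it is decidable whether $T_f=O(n^q\log^{q'}n)$.
\end{theorem}
\begin{proof}
Termination was treated in Section~\ref{s:weights}. For $G=\Theta(n^a\log^bn)$ with $a,b\ge0$, direct summation gives
\begin{equation}\label{e:power}
B_{\alpha,p}G=
\begin{cases}
\Theta(n^a\log^bn)&\text{if }a>\alpha,\\
\Theta(n^\alpha\log^{b+1/p}n)&\text{if }a=\alpha,\\
\Theta(n^\alpha)&\text{if }a<\alpha.
\end{cases}
\end{equation}
For arbitrary $G$ we have $G\le E_eG\le n^{O(1)}G$ when $n\ge2$. The trichotomy follows by induction over the components, using Theorem~\ref{t:main} and Lemma~\ref{l:wild}. The case is determined by the non-tame components reachable from $f$ along edges. These can be recognised from the rational polytopes.

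Next we compare a positive exponent $\alpha_S$ with a rational $q>0$. As all coordinates are at most $1$, we have $\alpha_S\le q$ exactly when a $q$-weight exists. We claim that $\alpha_S<q$ exactly when some $q$-weight violates both alternatives of Lemma~\ref{l:neutral}(2), read with $q$ in place of $\alpha$. The proof of that lemma shows that this is sufficient. Conversely, let $u$ be an $\alpha$-weight with $\alpha<q$. Since $x^q<x^\alpha$ for $0<x<1$, it is a $q$-weight without neutral non-idle options. Lemma~\ref{l:weight}(2) excludes the second alternative.

For rational $q$, these conditions are first-order statements about the real field, so they are decidable. If $\alpha_S=q$, we can likewise compute an algebraic weight with the fewest neutral options, and carry out all tests of Definition~\ref{d:op}.

By~\eqref{e:power}, the exponent $a$ of $T_f$ is the maximum of $\alpha_S$, of $1$ if $S$ has a tight edge, and of the exponents of the $T_{g_e}$, increased by $1$ for carried exits. By induction we can compare $a$ with any rational $q$, and hence approximate it. Suppose $a=q$. Only summands with exponent $q$ influence $b$. In~\eqref{e:power} the index $p$ matters for such a summand only if $\alpha=q$, and then we can compute it. So $b$ is a computable rational number in this case. This decides the bound.
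\end{proof}

We now return to rewriting. For a scheme whose components are all tame, put $F_g=G_g$ for external $g$. Define recursively
\[
F_f=N_S+\sum_{e\text{ exit of }S}E_e\,F_{g_e}\qquad(f\in S).
\]
For a DP problem $\PP$, let $\PP_g$ be the same problem started from the reachable terms with root $g$.

\begin{theorem}[Exact Decomposition Processor]\label{t:proc}
Let $\PP$ be covered by a terminating scheme whose components are all tame, and whose external symbols $g_1,\dots,g_k$ have moderate bounding functions. Let $I$ be the set of roots of starting terms. Then the inference
\[
\frac{\vdash\PP_{g_1}:G_{g_1}\qquad\cdots\qquad\vdash\PP_{g_k}:G_{g_k}}{\vdash\PP:\sum_{f\in I}F_f}
\]
is sound, and $T_f=\Theta(F_f)$ for all $f$. If the scheme is closed, then for each $f$ it covers a finite DP problem of complexity $\Theta(F_f)$ whose starting terms have root $f$.
\end{theorem}
\begin{proof}
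All $F_f$ are moderate, so Theorem~\ref{t:main} gives $T_f=\Theta(F_f)$ by induction. After multiplying the $G_g$ by a constant, the premises supply the hypothesis of Lemma~\ref{l:cover}(1). This proves soundness. The last claim is Lemma~\ref{l:cover}(2).
\end{proof}

The premises may be proved by any other processors. In particular, the lower layers need not be describable by a size scheme.

Finally, consider schemes in which labels carry two numbers, compared componentwise in the definition of an expansion. The argument below uses the complementary counter familiar from lossy counter machines~\cite{Mayr}.

\begin{theorem}\label{t:two}
For closed schemes with two numbers per label, it is undecidable whether all complexities are finite.
\end{theorem}
\begin{proof}
It is undecidable whether a counter machine has a periodic configuration~\cite{BCN}. Encode the counters as the exponents of fixed primes in a number $x\ge1$. A machine step $x\mapsto x'$ is then Presburger definable. Take the states as symbols. For each transition take a clause with one call, relating $(x,z)$ to $(x',z')$ subject to $x+z=x'+z'$.

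By K\H{o}nig's lemma, some complexity is infinite exactly when there is an infinite path. A periodic configuration gives one, for large $z$. Conversely, the sum of the two numbers never increases on a path, so on an infinite path it is eventually constant. From then on the path is an exact run of the machine with bounded $x$. It therefore reaches a periodic configuration.
\end{proof}

\section{Conclusion}\label{s:concl}

For calls described by one norm and Presburger constraints, we have determined how the complexity of a component depends on that of the layers below it. The product of the two bounds and the Akra--Bazzi sum are special cases of a family of $\ell_p$-norms. The intermediate indices arise when an exit competes with the recursion for its input. The formula yields a full classification of growth rates, a decision procedure for bounds with rational exponents, and a processor that extracts the best bound from a given scheme. When exponents are irrational, computing $b$ can require an equality test between two of them, and we have not shown that test to be decidable. Inferring a suitable norm automatically also remains open.

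\end{document}
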